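# A short proof of the Luo–Wang theorem on $q$-Schur algebras of finite type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo and Wang attached a $q$-Schur algebra to every finite Weyl-invariant set of weights. They proved a Schur duality, gave a geometric realization, and constructed a canonical basis with positive structure constants. We give short proofs of all four statements. The duality is proved directly from the definitions. The main new ingredient is an elementary identity expressing each structure constant through Kazhdan–Lusztig $\mu$-coefficients of a larger Coxeter group. Positivity, and even unimodality, then follows from $\mu\ge0$, without categorifying the Schur algebra. We also show that the hypothesis of the duality cannot be dropped.

## 1. The theorem, earlier proofs, and what is new

Let $A=\mathbb Z[q,q^{-1}]$. The Hecke algebra $\mathcal H$ of a Coxeter system $(W,S)$ has an $A$-basis $(H_w)_{w\in W}$ with

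$$H_wH_s=\begin{cases}H_{ws}& ws>w,\\ H_{ws}+(q^{-1}-q)H_w& ws<w.\end{cases}\tag{1}$$

Its bar involution is the ring automorphism with $\bar q=q^{-1}$ and $\overline{H_s}=H_s^{-1}$.

Let $W$ be the Weyl group of a complex simple Lie algebra, acting on weights by $\lambda w=w^{-1}(\lambda)$. Let $X$ be a finite $W$-invariant set of integral weights. The right $\mathcal H$-module $\mathbb T$ has the standard $A$-basis $(v_\lambda)_{\lambda\in X}$, with

$$v_\lambda H_s=\begin{cases}q^{-1}v_\lambda&(\lambda,\alpha_s)=0,\\ v_{\lambda s}&(\lambda,\alpha_s)<0,\\ v_{\lambda s}+(q^{-1}-q)v_\lambda&(\lambda,\alpha_s)>0.\end{cases}\tag{2}$$

The *$q$-Schur algebra* is $\mathcal S=\operatorname{End}_{\mathcal H}(\mathbb T)$. Its standard basis, the convolution algebras and the bar involutions are recalled in Sections 3, 4 and 5.

**Theorem 1** (Luo–Wang [LW, Theorems 3.8, 4.2, 3.13, 4.5]).

- **(a) Duality.** If $X$ contains a regular orbit, then $\mathcal H$ acts faithfully on $\mathbb T$, and its image is $\operatorname{End}_{\mathcal S}(\mathbb T)$.
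- **(b) Geometric realization.** The algebras $\mathcal S,\mathcal H$ and the bimodule $\mathbb T$ are isomorphic to their counterparts defined by convolution on flag varieties over finite fields.
- **(c) Canonical bases.** Each of $\mathcal S$ and $\mathbb T$ has a unique bar-invariant basis whose transition matrix to the standard basis is unitriangular for the Bruhat order, with off-diagonal entries in $q\mathbb Z[q]$.
- **(d) Positivity.** In these bases, the structure constants of $\mathcal S$ and of its action on $\mathbb T$ lie in $\mathbb N[q,q^{-1}]$.

### Earlier proofs

In [LW], part (a) comes after seven preliminary results on coordinate functions and bases of $\mathcal S$. Part (b) is referred to a proof in type A, and (c) uses results of Curtis [Cu] and Du [Du].

Part (d) is the deep statement. Luo and Wang compute orbit dimensions, identify the canonical basis with intersection complexes, and interpret multiplication as convolution of perverse sheaves. The other known route combines Williamson's singular Soergel bimodules [Wi] with Soergel's conjecture [EW1]. Both routes categorify the multiplication of $\mathcal S$. The recent work [LSY] on unequal parameters also proceeds by convolution of complexes.

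Positivity for the Hecke algebra does not immediately give (d). The structure constants of $\mathcal S$ are those of $\mathcal H$ *divided* by Poincaré polynomials, and division need not preserve positivity.

### What is new

Let $(C_w)$ be the Kazhdan–Lusztig basis, and let $\mu(z,w)$ be the coefficient of $qH_z$ in $C_w$. For a finite parabolic subgroup $W_J$ with longest element $w_J$, put

$$\pi_J=\sum_{w\in W_J}q^{\ell(w_J)-2\ell(w)}.$$

Write $[k]_q=q^{k-1}+q^{k-3}+\dots+q^{1-k}$.

**Theorem 2.** Let $(W,S)$ be any Coxeter system and let $W_J$ be finite. Let $x$ be longest in $xW_J$ and $y$ longest in $W_Jy$. Form a Coxeter group $W^{(k)}\supset W$ by adjoining pairwise commuting generators $t_1,\dots,t_k$, where $t_is$ has order $2$ for $s\in J$ and order $3$ for $s\in S\setminus J$. Then

$$\frac{C_xC_y}{\pi_J}=\sum_{z\in W}\ \sum_{k\ge1}\ \mu\big(z,\;xw_J\,t_1\cdots t_k\,y\big)\,[k]_q\,C_z .\tag{3}$$

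Here $\mu$ is computed in $W^{(k)}$, and only finitely many terms are nonzero.

I have not found this identity in the literature. Its proof is one computation in a Hecke algebra, and it replaces the categorification of $\mathcal S$. It also strengthens (d): every structure constant is a nonnegative integer combination of the $[k]_q$. For $J=\emptyset$ this is the unimodality theorem, which Elias and Williamson proved in a second paper [EW2] through a relative hard Lefschetz theorem.

For (a)–(c) the ideas are classical, and the contribution is to remove the machinery around them. The proof of (a) is Morita's generator argument [Mo], written out in one line. The description of $\mathcal S$ inside $\mathcal H$ is in the spirit of [Cu], [Du] and [Wi, §2.3], and is proved here from scratch.

### What is assumed

No result of [LW] is used. Besides textbook facts on roots and parabolic cosets, the inputs are as follows.

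- Part (a) uses nothing else.
- Part (b) uses the Bruhat decomposition and Iwahori's theorem, stated in Section 4.
- Part (c) and Theorem 2 use the elementary properties of $C_w$ stated in Section 5.
- Part (d) also uses one deep theorem:

> **(P)** In every Coxeter group of finite rank, $\mu(z,w)\ge0$.

This is a special case of the nonnegativity of Kazhdan–Lusztig polynomials [KL2, EW1]. It concerns a single basis element, and involves no products, parabolic subgroups or Schur algebras. We apply it to $W^{(k)}$, which is usually infinite. I do not claim an elementary proof of (P). Some such input is to be expected: when $X$ is one regular orbit, (d) is positivity for the Kazhdan–Lusztig basis itself.

The intersection-complex description [LW, Proposition 4.4] is not needed here and is not reproved.

## 2. The duality

*Proof of Theorem 1(a).* Let $\omega\in X$ be regular and antidominant. The number $(\omega w,\alpha_s)=(\omega,w\alpha_s)$ is negative if $ws>w$ and positive otherwise. By (1) and (2), the map

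$$p:\mathbb T\to\mathcal H,\qquad p(v_{\omega w})=H_w,\qquad p(v_\lambda)=0\ \text{ for }\lambda\notin\omega W,$$

is therefore $\mathcal H$-linear. Since $p(v_\omega h)=h$, the action of $\mathcal H$ is faithful.

For $v\in\mathbb T$, the map $f_v(t)=v\cdot p(t)$ lies in $\mathcal S$ and sends $v_\omega$ to $v$. If $\psi$ commutes with $\mathcal S$, then for every $v$,

$$\psi(v)=\psi(f_v(v_\omega))=f_v(\psi(v_\omega))=v\cdot p(\psi(v_\omega)).$$

So $\psi$ is the action of $p(\psi(v_\omega))\in\mathcal H$. Conversely, $\mathcal H$ commutes with $\mathcal S$ by definition. ∎

## 3. One product for everything

Until Lemma 4, $(W,S)$ may be any Coxeter system, and $I,J,K\subset S$ generate finite subgroups. Put

$${}^I\mathcal H^J=\{h\in\mathcal H:\ H_sh=q^{-1}h\ \ (s\in I),\quad hH_s=q^{-1}h\ \ (s\in J)\}.$$

Let $T_w=q^{-\ell(w)}H_w$. For a double coset $D\in W_I\backslash W/W_J$ with longest element $D^+$, put

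$$T_D=\sum_{w\in D}T_w,\qquad [D]=q^{\ell(D^+)}T_D,\qquad x_J=[W_J].$$

If $ws>w$ and $a,b\in A$, then (1) gives

$$(aT_w+bT_{ws})(H_s-q^{-1})=(a-b)(qT_{ws}-q^{-1}T_w).\tag{4}$$

So $h=\sum a_wT_w$ satisfies $hH_s=q^{-1}h$ exactly when $a_w=a_{ws}$ for all $w$. The same holds on the left. This proves:

**Lemma 3.** The elements $[D]$ form an $A$-basis of ${}^I\mathcal H^J$. The coefficient of $[D]$ in $h\in{}^I\mathcal H^J$ is the coefficient of $H_{D^+}$ in $h$.

For shortest coset representatives $d$ and $a$, we have $[W_Id]=x_IH_d$ and $[aW_J]=H_ax_J$. Hence

$${}^I\mathcal H^\emptyset=x_I\mathcal H,\qquad {}^\emptyset\mathcal H^J=\mathcal Hx_J,\qquad {}^I\mathcal H^J=x_I\mathcal H\cap\mathcal Hx_J.$$

Let $f\in{}^I\mathcal H^J$ and $g\in{}^J\mathcal H^K$. The definitions give $fx_J=\pi_Jf$ and $x_Jg=\pi_Jg$. Writing $f=f'x_J$, we obtain a product

$$f*_Jg:=fg/\pi_J=f'g\ \in\ {}^I\mathcal H^K.$$

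An $\mathcal H$-linear map $x_J\mathcal H\to x_I\mathcal H$ is determined by its value at $x_J$, and this value lies in ${}^I\mathcal H^J$. Conversely, any $f\in{}^I\mathcal H^J$ is the value at $x_J$ of the map $g\mapsto f*_Jg$. Thus

$$\operatorname{Hom}_{\mathcal H}(x_J\mathcal H,x_I\mathcal H)={}^I\mathcal H^J,\tag{5}$$

and both evaluation and composition are given by $*_J$.

Now return to the Weyl group. Let $\Lambda$ be the set of antidominant weights in $X$. The stabilizer of $\gamma\in\Lambda$ is a parabolic subgroup $W_{J_\gamma}$. For $\lambda\in\gamma W$, let $D_\lambda$ be the coset $\{w:\gamma w=\lambda\}$.

**Lemma 4.** The map $v_\lambda\mapsto[D_\lambda]$ is an $\mathcal H$-isomorphism $\mathbb T\to\bigoplus_{\gamma\in\Lambda}x_{J_\gamma}\mathcal H$.

*Proof.* It is bijective by Lemma 3. If $(\lambda,\alpha_s)=0$, then $D_\lambda s=D_\lambda$, and (4) gives the first case of (2).

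Otherwise, note that $(\lambda,\alpha_s)=(\gamma,w\alpha_s)$ for every $w\in D_\lambda$. If this number is negative, then $ws>w$ for all these $w$. If it is positive, then $ws<w$ for all of them. Since $D_\lambda s=D_{\lambda s}$, formula (1) gives the other two cases of (2). ∎

By Lemma 4 and (5),

$$\mathcal S=\bigoplus_{\gamma,\nu\in\Lambda}{}^{J_\gamma}\mathcal H^{J_\nu},\qquad \mathbb T=\bigoplus_{\gamma\in\Lambda}{}^{J_\gamma}\mathcal H^{\emptyset},\qquad \mathcal H={}^\emptyset\mathcal H^\emptyset .\tag{6}$$

Both multiplications and both actions are matrix multiplication using $*$. The elements $[D]$ of the summands are the *standard bases* of [LW]. So it suffices to prove (b)–(d) for the spaces ${}^I\mathcal H^J$ and the products $*_J$. No regular orbit is required.

## 4. The geometric realization

Let $G$ be the group of $\mathbb F_r$-points of a split connected reductive group with Weyl group $W$. Let $B$ be a Borel subgroup, and put $P_J=BW_JB$. We use two classical facts.

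- **Bruhat decomposition.** The $G$-orbits on $G/P_I\times G/P_J$ are the sets $\{(gP_I,g'P_J):g^{-1}g'\in BDB\}$ for $D\in W_I\backslash W/W_J$. Also $|BwB/B|=r^{\ell(w)}$.
- **Iwahori's theorem** [Iw]. Write $\chi_D$ for the characteristic function of the orbit of $D$, and define convolution by $(\chi\star\chi')(a,c)=\sum_b\chi(a,b)\chi'(b,c)$. On $G/B\times G/B$, the $\chi_w$ multiply as the $T_w$ do at $q=r^{-1/2}$.

Put $\mathscr F=\bigsqcup_{\gamma\in\Lambda}G/P_{J_\gamma}$ and $\mathscr B=G/B$. The counterparts of $\mathcal S,\mathbb T,\mathcal H$ in (b) are the free $A$-modules on the orbits in $\mathscr F\times\mathscr F$, $\mathscr F\times\mathscr B$ and $\mathscr B\times\mathscr B$. Their structure constants are the Laurent polynomials that give convolution at $q=r^{-1/2}$.

*Proof of Theorem 1(b).* Pull all functions back to $G/B\times G/B$, so that $\chi_D$ becomes $T_D$. Each fibre of $G/B\to G/P_J$ has

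$$\sum_{w\in W_J}r^{\ell(w)}=q^{-\ell(w_J)}\pi_J$$

points. Convolution over $G/P_J$ is convolution over $G/B$ divided by this number. So for $D\in W_I\backslash W/W_J$ and $E\in W_J\backslash W/W_K$, the function $\chi_D\star\chi_E$ pulls back to $q^{\ell(w_J)}\,T_D*_JT_E$.

This holds for every $r$, and a Laurent polynomial is determined by infinitely many values. Hence the required Laurent polynomials exist, and the map

$$\Theta(\chi_D)=q^{\ell(w_J)}T_D\qquad(D\in W_I\backslash W/W_J)$$

satisfies $\Theta(\chi_D\star\chi_E)=\Theta(\chi_D)*_J\Theta(\chi_E)$. It is bijective by Lemma 3. Now apply (6). ∎

On $\mathcal S$ and $\mathcal H$, these are the maps of [LW]. On $\mathbb T$ we get $\Theta(\chi_{D_\lambda})=q^{-\ell(D_\lambda^+)}v_\lambda$. The formula printed in the arXiv version of [LW] has the shortest element of $D_\lambda$ in the exponent, where the longest is needed.

## 5. The canonical bases

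In the Hecke algebra of any Coxeter system, write $h\equiv h'$ if $h-h'\in\sum_wq\mathbb Z[q]H_w$. We use the following elementary facts [KL1].

> For each $w$ there is a unique bar-invariant element $C_w\equiv H_w$. It involves only $H_z$ with $z\le w$. If $sw<w$, then $H_sC_w=q^{-1}C_w$. If $ws<w$, then $C_wH_s=q^{-1}C_w$.

Double cosets are ordered by the Bruhat order on their longest (equivalently, shortest) elements.

*Proof of Theorem 1(c).* The last two facts give $C_{D^+}\in{}^I\mathcal H^J$. By Lemma 3,

$$C_{D^+}\in[D]+\sum_{E<D}q\mathbb Z[q]\,[E].\tag{7}$$

So the $C_{D^+}$ form a basis of ${}^I\mathcal H^J$.

In particular, $x_J=C_{w_J}$ is bar-invariant. So is $\pi_J$, because $x_J^2=\pi_Jx_J$. The bar map therefore preserves ${}^I\mathcal H^J=x_I\mathcal H\cap\mathcal Hx_J$ and respects $*_J$. Applied to each summand of (6), it gives the bar involutions of [LW]:

$$\overline{v_\gamma h}=v_\gamma\bar h,\qquad \bar\phi(v_\gamma)=\overline{\phi(v_\gamma)}\qquad(\gamma\in\Lambda,\ h\in\mathcal H,\ \phi\in\mathcal S).$$

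Finally, any bar-invariant element of the right side of (7) is $\equiv H_{D^+}$, and so equals $C_{D^+}$. This proves uniqueness. ∎

## 6. Positivity

*Proof of Theorem 2.* Write

$$C_x*_JC_y=\sum_{z\in W}m_zC_z,\qquad m_z=\sum_i m_{z,i}\,q^i .$$

The product is bar-invariant, so $m_{z,i}=m_{z,-i}$. Hence $m_z=\sum_{k\ge1}(m_{z,k-1}-m_{z,k+1})[k]_q$. Fix $k\ge1$ and put $w=xw_J\,t_1\cdots t_k\,y\in W^{(k)}$. We must show that

$$\mu(z,w)=m_{z,k-1}-m_{z,k+1}\qquad(z\in W).\tag{8}$$

We do this by constructing $C_w$. The Hecke algebra of $W^{(k)}$ contains $\mathcal H$, compatibly with the standard bases and the bar maps. Let $U=\langle t_1,\dots,t_k\rangle$.

**Step 1.** *Let $a\in W$ be shortest in $aW_J$, let $1\ne u\in U$, and let $b\in W$. Then $H_aH_uH_b=H_{aub}$ and $aub\notin W$.*

The second claim holds because $u\notin W$. For the first, we check in the standard reflection representation that $au\alpha_s>0$ for all $s\in S$.

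- If $s\in J$, then $au\alpha_s=a\alpha_s>0$.
- If $s\notin J$, then $u\alpha_s=\alpha_s+\sum\alpha_{t_i}$, summed over the $t_i$ occurring in $u$. Applying $a$ does not change the coefficients of the $\alpha_{t_i}$. So the root $au\alpha_s$ has a positive coefficient, and is positive.

Thus $au$ is shortest in $auW$, and $\ell(aub)=\ell(au)+\ell(b)$. Also $\ell(au)=\ell(a)+\ell(u)$, because $a$ and $u$ involve disjoint sets of generators. The claim follows.

**Step 2: a bar-invariant element.** Apply (7) to the coset $xW_J$. It gives $C_x=fx_J$, where $f\equiv H_{xw_J}$ is a combination of elements $H_a$ with $a$ shortest in $aW_J$. Put

$$c=\prod_{i=1}^k(H_{t_i}+q)=\sum_{u\in U}q^{k-\ell(u)}H_u,\qquad Z=f\,c\,C_y .$$

The element $c$ is bar-invariant and commutes with $x_J$. So $\pi_JZ=C_x\,c\,C_y$, and $Z$ is bar-invariant.

Since $fC_y=C_x*_JC_y$, separating the term $u=1$ gives

$$Z=Z'+\sum_{z\in W}q^km_zC_z,\qquad Z'=\sum_{u\ne1}q^{k-\ell(u)}fH_uC_y .$$

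By Step 1, $Z'$ involves no $H_z$ with $z\in W$, and all its coefficients lie in $\mathbb Z[q]$. The only term surviving at $q=0$ is $H_{xw_J}H_{t_1\cdots t_k}H_y$. Hence $Z'\equiv H_w$.

**Step 3: correcting it.** Any Laurent polynomial $\sum g_iq^i$ is the sum of a bar-invariant one and $\sum_{i>0}(g_i-g_{-i})q^i$. Split $q^km_z=n_z+p_z$ in this way, with $n_z$ bar-invariant and $p_z\in q\mathbb Z[q]$. Then

$$Z-\sum_{z\in W}n_zC_z=Z'+\sum_{z\in W}p_zC_z .$$

The left side is bar-invariant and the right side is $\equiv H_w$. So both equal $C_w$.

Modulo $q^2$, each $p_zC_z$ equals $p_zH_z$. Hence, for $z\in W$, the coefficient of $qH_z$ in $C_w$ is the coefficient of $q$ in $p_z$. That coefficient is

$$m_{z,1-k}-m_{z,-1-k}=m_{z,k-1}-m_{z,k+1},$$

which proves (8). ∎

*Proof of Theorem 1(d).* By (6) and (7), a product of two canonical basis elements is either zero or $C_x*_JC_y$, with $x,y$ as in Theorem 2. This product lies in a summand ${}^I\mathcal H^K$, whose canonical basis is a subset of $(C_z)$. By (3) and (P), each of its coefficients is a nonnegative integer combination of the $[k]_q$. ∎

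**Example.** In type $A_2$, take $J=\{s_1\}$, $x=s_2s_1$ and $y=s_1s_2$. Then $C_x*_JC_y=C_{s_2s_1s_2}+C_{s_2}$. The group $W^{(1)}$ has type $A_3$, with $t_1=s_3$. Formula (8) gives $\mu(s_2,s_2s_3s_1s_2)=1$, the familiar nontrivial coefficient in $S_4$.

## 7. The hypothesis in (a) cannot be dropped

Luo and Wang suspected that the image of $\mathcal H$ equals $\operatorname{End}_{\mathcal S}(\mathbb T)$ even without a regular orbit [LW, Remark 3.10]. This fails over $A$. Related failures for permutation modules appear in [Do], and the parity argument below is of the kind used in [MN].

**Proposition 5.** Let $X$ be the six weights of the $\mathfrak{sl}_4$-module $\bigwedge^2\mathbb C^4$. Then $\mathcal H\to\operatorname{End}_{\mathcal S}(\mathbb T)$ is not surjective.

*Proof.* Here $\mathbb T=x_J\mathcal H$ with $J=\{s_1,s_3\}$. Since $x_JH_wx_S=q^{-\ell(w)}\pi_Jx_S$ and $x_S\in x_J\mathcal H$, the formula $\psi(v)=vx_S/\pi_J$ defines an $A$-linear endomorphism of $\mathbb T$. It commutes with $\mathcal S$, because $\pi_J\psi$ does.

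At $q=1$, the matrix of $\psi$ in the standard basis has all entries equal to $1$. If $\psi$ came from $\mathcal H$, this matrix would be an integer combination of the permutation matrices of $S_4$ on the six edges of the complete graph $K_4$.

Sum the entries in the $3\times3$ block whose rows form a triangle and whose columns form a star (the three edges at a vertex). A triangle and a star share $0$ or $2$ edges, so each of these permutation matrices gives an even sum. The all-ones matrix gives $9$, a contradiction. ∎
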